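\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\CSP}{\mathsf{CSP}}
\newcommand{\NRD}{\mathsf{NRD}}
\newcommand{\SE}{\mathsf{SE}}
\newcommand{\PIN}{\mathsf{PIN}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds for Streaming Decidability of CSPs\\ via Solution Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

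\begin{document}
\maketitle

\begin{abstract}
We study how many bits a single-pass streaming algorithm needs in order to decide whether an $n$-variable instance of $\CSP(\Gamma)$ is satisfiable. Sharma and Velusamy (ESA 2026) placed this number between $\Omega(\NRD_n)$ and $O(\NRD_n\log n)$ for CSPs with literals, where $\NRD_n$ is the non-redundancy. Brakensiek, Putterman, Sharma, and Velusamy extended both bounds to all finite languages by passing to the core. The logarithmic gap has remained, and non-redundancy cannot close it, since both ends are attained.

We show that the right parameter is the \emph{solution entropy} $\SE_n$, the logarithm of the number of distinct solution sets of $n$-variable instances over the core. For every finite language, the space complexity is $\Theta(\SE_n)$ for deterministic algorithms, for algorithms with one-sided error in either direction, and for algorithms with two-sided error $1/\log n$. For two-sided error $1/3$ we prove a lower bound of $\Omega(\SE_n/\log\log n)$, which reduces the gap exponentially. At this error the gap disappears whenever $\SE_n$ has the order of $\NRD_n$ or of $\NRD_n\log n$. This covers all languages of arity two and all languages of linear non-redundancy.

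We do not know whether the factor $\log\log n$ is ever needed for a fixed language. Our lower bounds continue to hold when assignments are restricted to an arbitrary background relation, and in that generality we show that the factor is needed, up to a triple logarithm.
\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

Constraint satisfaction problems (CSPs) include graph coloring, Boolean satisfiability, and linear equations over finite fields. Their space complexity in data streams has been classified for several objectives, among them approximate maximization by sketches \cite{CGSV24}, exact maximization \cite{KPSY23,BPSV26}, and satisfiability under deletions \cite{BSV26}. This paper concerns the most basic version. The constraints of an instance on $n$ variables arrive one at a time, and after a single pass the algorithm must say whether they can all be satisfied.

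The first lower bounds for this problem were $\Omega(n^k)$ for $k$-\textsf{SAT} \cite{Vu24} and $\Omega(n)$ for general CSPs \cite{CGSV24}. Sharma and Velusamy \cite{SV26} then tied it to the \emph{non-redundancy} $\NRD_n(\Gamma)$ of the constraint language $\Gamma$, the largest size of an instance in which no constraint follows from the others \cite{BCK20}. They gave a deterministic algorithm in $O(\NRD_n(\Gamma)\log n)$ space and a randomized lower bound of $\Omega(\NRD_n(\Gamma))$, for CSPs with literals and for Boolean CSPs not satisfied by a constant. Brakensiek, Putterman, Sharma, and Velusamy \cite{BPSV26} proved the same two bounds for every finite language, with $\Gamma$ replaced by its core. To our knowledge these are the best general bounds.

Neither bound can be improved as a function of non-redundancy. For $2$-\textsf{SAT}, the non-redundancy and the space are both $\Theta(n^2)$. For bipartiteness, the non-redundancy is $\Theta(n)$, but Sun and Woodruff \cite{SW15} showed that the space is $\Theta(n\log n)$. So we ask:

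\begin{center}
\emph{Which parameter determines the streaming complexity of satisfiability\\ up to a constant factor, and does randomness help?}
\end{center}

Write $\Sat(I)$ for the set of solutions of an instance $I$. We define the \emph{solution entropy} of $\Gamma$ as
\[
\SE_n(\Gamma):=\log_2\bigl|\{\Sat(I): I\text{ is an instance of }\CSP(\Gamma)\text{ on }n\text{ variables}\}\bigr|.
\]
It lies between $\NRD_n(\Gamma)$ and $O(\NRD_n(\Gamma)\log n)$, and it explains both examples. A $2$-\textsf{SAT} instance is a subset of $O(n^2)$ clauses, whereas the set of $2$-colorings of a bipartite graph encodes its partition into components.

\begin{theorem}[Main result]\label{thm:main}
Let $\Gamma$ be a finite constraint language whose core $\Delta$ has at least two domain elements, and let
\[
\lambda:=\frac{\NRD_n(\Delta)\log n}{\SE_n(\Delta)}\le\log n .
\]
The following hold for single-pass streaming satisfiability of $\CSP(\Gamma)$.
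\begin{enumerate}[label=(\alph*)]
\item There is a deterministic algorithm with space $\lceil\SE_n(\Delta)\rceil$.
\item Every algorithm with one-sided error at most $1/3$, in either direction, needs space $\Omega(\SE_n(\Delta))$.
\item For every $0<\delta\le1/3$, possibly depending on $n$, every algorithm with two-sided error at most $\delta$ needs space
\[
\Omega\left(\SE_n(\Delta)\cdot\min\left\{1,\ \frac{\log(1/\delta)}{\log(2+\lambda)}\right\}\right).
\]
\end{enumerate}
The implied constants depend only on $\Gamma$.
\end{theorem}

Space here is the memory carried from one constraint to the next. The temporary workspace used during an update is discussed in Section~\ref{sec:results}. If the core has one element, a single bit decides satisfiability, so the theorem covers every non-trivial language. In both settings of \cite{SV26}, one may write $\Gamma$ in place of $\Delta$.

Part (c) gives the tight bound $\Omega(\SE_n)$ as soon as $\delta\le(\log n)^{-c}$ for a constant $c>0$. For $\delta=1/3$ it gives $\Omega(\SE_n/\log\log n)$, so randomness saves at most a factor $O(\log\log n)$. It also gives the tight bound at $\delta=1/3$ whenever $\SE_n=\Theta(\NRD_n\log n)$. At the other extreme, $\SE_n=\Theta(\NRD_n)$, part (a) meets the lower bound of \cite{SV26,BPSV26}. Counting solution sets now yields exact answers for several classes.

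\begin{corollary}\label{cor:explicit}
Let $\Gamma$ and $\Delta$ be as in Theorem~\ref{thm:main}. The following bounds hold both for deterministic algorithms and for algorithms with two-sided error $1/3$.
\begin{enumerate}[label=(\roman*)]
\item Suppose $\NRD_n(\Delta)=O(n)$. The space complexity is $\Theta(n)$ if every relation of $\Delta$ is a Cartesian product of unary relations, and $\Theta(n\log n)$ otherwise.
\item If $\Gamma$ has arity at most two, the space complexity is $\Theta(n)$, $\Theta(n\log n)$, or $\Theta(n^2)$.
\item For every integer $r\ge1$, some Boolean language has non-redundancy $\Theta(n^r)$ and space complexity $\Theta(n^r\log n)$.
\end{enumerate}
\end{corollary}

Part (i) extends the bipartiteness bound of \cite{SW15} to every language of linear non-redundancy, such as $k$-\textsf{LIN} and $1$-in-$3$-\textsf{SAT}. Part (iii) shows that the logarithm in the algorithm of \cite{SV26} is needed at every integer exponent.

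The strongest statement one could hope for is $\Theta(\SE_n)$ for every language at two-sided error $1/3$. We neither prove nor refute it. We do show that it is false in a more general setting to which all our lower bound arguments apply (Theorem~\ref{thm:counter}).

\subsection{Technical overview}

\paragraph{Upper bound.}
The algorithm stores the index of the current solution set over the core. The matching deterministic lower bound is the standard argument that distinguishable prefixes lead to different states. The work lies in the randomized lower bounds.

\paragraph{Lower bound.}
We use a one-way game in which Alice holds an instance, Bob holds a partial assignment $\rho$, and Bob must decide whether $\rho$ extends to a solution. Earlier reductions \cite{SV26,BPSV26} fix one non-redundant instance and let Bob test a full witness assignment, which yields one bit per constraint. We instead give Alice a uniformly random solution set $X$ and reveal it by adaptive questions, charging the entropy of each answer to her message. This is the principle behind the Littlestone dimension bound of Feldman and Xiao \cite{FX15}.

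The difficulty is that an answer may be very biased. If it equals ``yes'' with a small probability $p$, its entropy is about $p\log(1/p)$. A protocol with error $\delta$ need only convey about $p\log(1/\delta)$ bits of it, a dependence on $\delta$ familiar from Jayram and Woodruff \cite{JW13}.

With one-sided error, bias in one of the two directions is harmless. We always find a question that avoids the other direction by Gilmer's theorem on union-closed families \cite{Gil22}. Brakensiek and Guruswami \cite{BG25} earlier brought Gilmer's method to CSPs, for sparsification.

With two-sided error we use a dichotomy. If some question has probability in $[\eps,1-\eps]$, we ask it. If none does, we show that each constraint is either almost surely implied by $X$, or is violated by one fixed assignment that almost surely lies in $X$. So each constraint has a test that almost always passes, and passing it decides whether the constraint is implied. We reveal the tests of $O(\NRD_n)$ random undecided constraints without charging Alice. This gives away only $O(\sqrt\eps\,\NRD_n)$ bits, yet it halves the expected number of undecided constraints. The halving follows from a leave-one-out argument of the kind used in \cite{HLW94,GW01}, and our measure of progress resembles the region of uncertainty in active learning \cite{CAL94}. There are polynomially many constraints, so the total given away is $O(\sqrt\eps\,\NRD_n\log n)$. This is at most half of the entropy when $\eps$ is a small multiple of $(2+\lambda)^{-2}$.

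\subsection{Organization}
Section~\ref{sec:prelims} fixes notation and proves basic properties of solution entropy. Section~\ref{sec:results} gives the algorithm and derives Corollary~\ref{cor:explicit}. Section~\ref{sec:lower} contains the lower bounds and the counterexample with a background relation. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries and notation}\label{sec:prelims}

\subsection{Constraint languages and cores}

A constraint language $\Gamma$ is a finite list of relations of arity at most $k$ over a finite domain. A constraint applies one of these relations to a tuple of variables, with repetitions allowed. An instance is a set of constraints. There are at most $|\Gamma|n^k$ constraints on $n$ variables.

An \emph{endomorphism} of $\Gamma$ is a map from the domain to itself which, applied coordinatewise, sends each relation into itself. Fix an endomorphism $\phi$ whose image $D$ is as small as possible. The \emph{core} $\Delta$ is the language obtained by restricting every relation to $D$. We write $q=|D|$ and assume $q\ge2$. Since $\phi$ maps solutions to solutions, an instance is satisfiable over $\Gamma$ if and only if it is satisfiable over $\Delta$. By minimality, every endomorphism of $\Delta$ is a permutation of $D$. Its inverse is one of its powers, so it is an endomorphism too.

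\begin{remark}
The model with literals of \cite{SV26} is the case where $\Gamma$ is closed under shifting coordinates modulo the domain size. The Equivalence Class Theorem of \cite{SV26} says that in this case, if $b$ satisfies every instance that $a$ satisfies, then $a$ and $b$ satisfy the same instances. Taking $b=\phi\circ a$ shows that the solution sets of an instance over $\Gamma$ and over $\Delta$ determine each other. Hence $\Gamma$ and $\Delta$ have the same $\SE_n$ and $\NRD_n$. A Boolean language of non-empty relations that is not constant-satisfiable has no constant endomorphism, so it is its own core.
\end{remark}

\subsection{Non-redundancy and solution entropy}

An instance $I$ is \emph{non-redundant} if each $C\in I$ has a \emph{witness}, that is, an assignment violating $C$ and satisfying the rest of $I$. The maximum size of such an instance on $n$ variables is $\NRD_n$.

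\begin{lemma}\label{lem:basic}
Let $N$ be the number of constraints of $\CSP(\Delta)$ on $n$ variables.
\begin{enumerate}[label=(\roman*)]
\item $\lfloor n/k\rfloor\le\NRD_n(\Delta)\le\SE_n(\Delta)\le\NRD_n(\Delta)\log(N+1)$.
\item If $n\ge(k+1)q$, then $\SE_n(\Delta)\le(k+1)\SE_{n-q}(\Delta)$ and $\NRD_n(\Delta)\le(k+1)\NRD_{n-q}(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Some relation of $\Delta$ is neither empty nor full, since otherwise a constant map would be an endomorphism. Copies of it on disjoint tuples form a non-redundant instance. Distinct subsets of a non-redundant instance have distinct solution sets, which gives the second inequality. A smallest instance with a given solution set is non-redundant, which gives the third.

(ii) Fix $k+1$ disjoint sets of $q$ variables. Every constraint avoids one of them. So every instance is a union of $k+1$ instances, each on a prescribed set of $n-q$ variables. Its solution set is the intersection of theirs, and if it is non-redundant then so are they.
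\end{proof}

\subsection{Streaming algorithms}

An algorithm with space $s$ keeps an $s$-bit state between consecutive constraints. A stream may repeat constraints. For the lower bounds we allow arbitrary transition functions and free access to a random string. The algorithm has \emph{two-sided error} $\delta$ if it errs with probability at most $\delta$ on each stream. Its error is \emph{one-sided} if in addition it never errs on satisfiable instances, or never errs on unsatisfiable ones.

\paragraph{General notation.}
Logarithms are to base two, and $[m]=\{1,\dots,m\}$. We write $\Ent$ for entropy, $\MI$ for mutual information, $h$ for the binary entropy function, and $\KL(\alpha\|r)$ for the divergence between Bernoulli distributions of means $\alpha$ and $r$. We use the standard estimates
\begin{equation}\label{eq:h}
h(p)\le p\log(1/p)+p\log e\qquad\text{and}\qquad h(p)\le2\sqrt p .
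\end{equation}

\section{Main Results and Upper Bounds}\label{sec:results}

We begin with the algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Read each arriving constraint as a constraint over $\Delta$. Number the solution sets of $n$-variable instances of $\CSP(\Delta)$, and store the number of the solution set $A$ of the constraints seen so far. When $C$ arrives, replace $A$ by $A\cap\Sat(\{C\})$, which is again a solution set. At the end, accept if $A\neq\emptyset$.
\end{proof}

\begin{remark}
The transitions are computable. Order instances by size and then lexicographically, call an instance canonical if it is the first one with its solution set, and number the canonical instances in order. They are non-redundant, so brute-force enumeration converts between an instance and its number in $O(\NRD_n(\Delta)\log n)$ bits of workspace. This is the space used by the algorithm of \cite{SV26}, but here it is erased before the next constraint arrives. We do not know whether the workspace can always be reduced to $O(\SE_n(\Delta))$. In every case of Corollary~\ref{cor:explicit} it can, by running the algorithm of \cite{SV26} or by keeping one bit per possible constraint or per variable--value pair.
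\end{remark}

We next derive the explicit bounds. We use Theorem~\ref{thm:main}(c) and the lower bound $\Omega(\NRD_n(\Delta))$ of \cite{SV26,BPSV26}, whose proof is recalled in Section~\ref{sec:pin}. Together with part (a), they show that the complexity at error $1/3$ is $\Theta(\SE_n(\Delta))$ whenever $\SE_n(\Delta)$ is $O(\NRD_n(\Delta))$ or $\Omega(\NRD_n(\Delta)\log n)$.

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
(i) If all relations are products, then so are all solution sets, and $\SE_n(\Delta)\le qn$. Otherwise there are a relation $R$, tuples $a,b\in R$, and a position $i$ such that replacing $a_i$ by $b_i$ takes $a$ out of $R$. Let $m=\lfloor n/k\rfloor$. Choose $m$ center variables and $m$ disjoint groups of further variables. For $\sigma:[m]\to[m]$, let $I_\sigma$ have one $R$-constraint for each $g\in[m]$, with center $\sigma(g)$ in position $i$ and group $g$ in the other positions.

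Suppose $\sigma'(g)=j\ne\sigma(g)$. Assign center $j$ and the groups in $\sigma^{-1}(j)$ according to $b$, and all other centers and groups according to $a$. This satisfies $I_\sigma$ and violates the constraint of group $g$ in $I_{\sigma'}$. Hence $\SE_n(\Delta)\ge m\log m=\Omega(\NRD_n(\Delta)\log n)$.

(ii) We recall the known dichotomy for binary relations (see \cite{BCK20}). Suppose some $R$ in $\Delta$ contains $(a,b),(a,b'),(a',b)$ but not $(a',b')$. Then the instance $\{R(x_i,y_j):i,j\le n/2\}$ is non-redundant. The witness for $R(x_i,y_j)$ sets $x_i=a'$ and $y_j=b'$, and gives the other $x$'s the value $a$ and the other $y$'s the value $b$. There are only $O(n^2)$ constraints, so $\NRD_n(\Delta)$ and $\SE_n(\Delta)$ are both $\Theta(n^2)$.

Otherwise $R(x,y)$, $R(x',y)$, and $R(x',y')$ always imply $R(x,y')$. View the $R$-constraints of an instance as edges between two copies of the variable set. By induction on its length, the rest of a cycle implies any one of its edges. So in a non-redundant instance these edges form a forest for each $R$. Thus $\NRD_n(\Delta)=O(n)$, and (i) applies.

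(iii) Let $\Gamma$ consist of $\{0\}$, $\{1\}$, and the relation $R$ given by $s_1\cdots s_{r-1}(y+z)=0$ over $\mathbb F_2$. It is its own core. Every constraint is the zero set of a polynomial of degree at most $r$. In a non-redundant instance these polynomials are linearly independent, so $\NRD_n(\Gamma)=O(n^r)$, as in \cite{JP19}.

Now take $r+1$ blocks of $m=\lfloor n/(r+1)\rfloor$ variables, one for each position of $R$. For each tuple $\tau$ with one variable from each of the first $r-1$ blocks, choose a map $\sigma_\tau:[m]\to[m]$ and include the constraints $R(\tau,y_i,z_{\sigma_\tau(i)})$ for $i\in[m]$. Setting the variables of $\tau$ to $1$ and the rest of those blocks to $0$ leaves exactly the equations $y_i=z_{\sigma_\tau(i)}$, whose solutions determine $\sigma_\tau$. Hence $\SE_n(\Gamma)\ge m^r\log m$. By Lemma~\ref{lem:basic}(i), $\NRD_n(\Gamma)=\Theta(n^r)$ and $\SE_n(\Gamma)=\Theta(n^r\log n)$.
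\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{The pinning game}\label{sec:pin}

We work in a setting slightly more general than CSPs. A \emph{constraint system} $\cS$ consists of a background relation $W\subseteq D^n$, where $|D|=q\ge2$, and a set $\cC$ of $N$ constraints, each a predicate on at most $k$ variables. For $I\subseteq\cC$, let $\Sat(I)$ be the set of assignments in $W$ that satisfy $I$. Put
\[
\cL:=\{\Sat(I):I\subseteq\cC\},\qquad \SE(\cS):=\log|\cL| .
\]
Let $\NRD(\cS)$ be the largest size of a non-redundant $I\subseteq\cC$, with witnesses taken from $W$. As before, $\NRD(\cS)\le\SE(\cS)$. For $A\in\cL$, let $F(A)$ be the set of constraints satisfied by every member of $A$. Then $A=\Sat(F(A))$, so $F(A)$ determines $A$.

In the one-way game $\PIN(\cS)$, Alice has $I\subseteq\cC$ and Bob has a partial assignment $\rho$. After one message from Alice, Bob must decide whether some member of $\Sat(I)$ extends $\rho$. Protocols may use public coins.

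Let $\cS_n(\Delta)$ be the system with $W=D^n$ whose constraints are those of $\CSP(\Delta)$. The next lemma is the hard-pinning argument of \cite{BPSV26}, applied to partial assignments. It rests on the classical fact that constants can be simulated over a core \cite{BJK05}.

\begin{lemma}\label{lem:pin}
A streaming algorithm for $\CSP(\Gamma)$ on $n$ variables with space $s$ yields a protocol for $\PIN(\cS_{n-q}(\Delta))$ with $s$-bit messages and the same error guarantee.
\end{lemma}

\begin{proof}
We may regard the algorithm as one for $\CSP(\Delta)$. Name the $q$ extra variables $z_c$ for $c\in D$, and extend $\rho$ to $\hat\rho$ by $z_c\mapsto c$. Let $P_\rho$ consist of all constraints on the domain of $\hat\rho$ that $\hat\rho$ satisfies. Alice streams $I$ and sends the state, and Bob continues with $P_\rho$. If a solution of $I$ extends $\rho$, then $I\cup P_\rho$ is satisfiable.

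Conversely, let $b$ satisfy $I\cup P_\rho$. The map $\pi(c):=b(z_c)$ is an endomorphism of $\Delta$, hence a permutation. Suppose $\rho(x)=c$. Using $x$ in place of $z_c$ shows that changing the value of $\pi$ at $c$ to $b(x)$ also gives an endomorphism, hence a permutation. Two permutations cannot differ at exactly one point, so $b(x)=\pi(c)$. Thus $\pi^{-1}\circ b$ is a solution of $I$ that extends $\rho$.
\end{proof}

If Alice holds a subset of a fixed non-redundant instance and Bob holds a witness, the game is the \textsf{INDEX} problem, which needs linear communication \cite{KNR99}. With Lemma~\ref{lem:basic}(ii), this is the earlier bound $\Omega(\NRD_n(\Delta))$.

\paragraph{Information.}
Fix a protocol with $s$-bit messages. For a distribution $\mu$ on $\cL$, draw $X\sim\mu$, give Alice the instance $F(X)$, and let $\Pi$ consist of the public coins and her message. Define
\[
J(\mu):=\MI(X;\Pi)\le s .
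\]
For a function $T$ on $\cL$, write $\mu_T$ for the random distribution obtained by conditioning $\mu$ on the value of $T(X)$. This conditioning does not change the law of $\Pi$ given $X$. Hence the chain rule gives
\begin{equation}\label{eq:chain}
\Ent(\mu)=\Ent(T(X))+\Ex\,\Ent(\mu_T),\qquad
J(\mu)=\MI(T(X);\Pi)+\Ex\,J(\mu_T).
\end{equation}

\subsection{One-sided error}

We use the following theorem of Gilmer.

\begin{theorem}[\cite{Gil22}]\label{thm:gilmer}
If a finite union-closed family of finite sets contains a non-empty set, then some element belongs to at least a $0.01$ fraction of its members.
\end{theorem}

Let $\cA$ be an intersection-closed family with at least two members. Apply the theorem to their complements in $\bigcup\cA$. This gives an element that belongs to a fraction $p$ of the members of $\cA$, where $0<p\le0.99$.

\begin{theorem}\label{thm:onesided}
Every protocol for $\PIN(\cS)$ with one-sided error at most $1/3$ sends $\Omega_{q,k}(\SE(\cS))$ bits.
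\end{theorem}

\begin{proof}
Suppose first that Bob never wrongly answers ``yes''. By querying a full assignment $u$, he obtains a bit $\hat b$ that is always $0$ if $u\notin X$, and is $1$ with probability at least $2/3$ if $u\in X$. We claim that $\Ent(\mu)\le152\,J(\mu)$ whenever $\mu$ is uniform on a non-empty intersection-closed family $\cA\subseteq\cL$. Since $\cL$ is intersection-closed, this gives $\SE(\cS)\le152s$.

We use induction on $|\cA|$, the case $|\cA|=1$ being trivial. Choose $u$ such that the indicator $b$ of $u\in X$ has mean $p\in(0,0.99]$. The outcome $\hat b=1$ forces $b=1$, so
\[
\MI(b;\Pi)\ge\MI(b;\hat b)\ge\Pr[\hat b=1]\cdot\KL(1\|p)\ge\tfrac23\,p\log(1/p).
\]
As $\log(1/p)\ge0.01\log e$, estimate \eqref{eq:h} gives $h(p)\le101\,p\log(1/p)\le152\,\MI(b;\Pi)$. The members of $\cA$ that contain $u$ form a smaller intersection-closed family, and so do those that omit it. The claim follows from \eqref{eq:chain} and the induction hypothesis.

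Now suppose that Bob never wrongly answers ``no''. Repeat the protocol $O(k\log q)$ times to reduce the error to $q^{-k}/3$. A constraint $C$ lies in $F(X)$ exactly when none of the at most $q^k$ violating assignments to its variables extends to a member of $X$. By querying all of these, Bob obtains a bit that is always $0$ if $C\notin F(X)$, and is $1$ with probability at least $2/3$ if $C\in F(X)$.

The family $\{F(A):A\in\cL\}$ has $|\cL|$ members. It is intersection-closed, because any constraint implied by $F(A)\cap F(A')$ holds on both $A$ and $A'$. The same induction therefore applies to this family, with constraints in place of assignments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Combine Lemma~\ref{lem:pin}, Theorem~\ref{thm:onesided}, and Lemma~\ref{lem:basic}(ii).
\end{proof}

\subsection{Two-sided error}

The main inequality of the paper is the following.

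\begin{theorem}[Entropy Theorem]\label{thm:entropy}
Suppose $\PIN(\cS)$ has a protocol with $s$-bit messages and two-sided error at most $\delta$, where $0<\delta\le1/3$. Let $0<\eps\le1/(4q^k)$, and put
\[
\kappa:=150\max\left\{1,\frac{\log(1/\eps)}{\log(1/\delta)}\right\},\qquad
\beta:=20\,\NRD(\cS)\,h(q^k\eps).
\]
Then $\SE(\cS)\le\kappa s+\beta\log(N+1)$.
\end{theorem}

Fix these parameters, and write $d=\NRD(\cS)$ and $\eta=q^k\eps\le1/4$. Let $Q_\rho(A)\in\{0,1\}$ indicate that some member of $A$ extends $\rho$. For a distribution $\mu$ on $\cL$, let $p_\mu(\rho)$ be the probability that $Q_\rho(X)=1$. Call $\rho$ \emph{balanced} for $\mu$ if $\eps\le p_\mu(\rho)\le1-\eps$.

The first lemma says that Alice's message pays for balanced questions.

\begin{lemma}\label{lem:balanced}
If $\rho$ is balanced for $\mu$, then $\Ent(Q_\rho(X))\le\kappa\,\MI(Q_\rho(X);\Pi)$.
\end{lemma}

\begin{proof}
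Let $b=Q_\rho(X)$ and let $\hat b$ be Bob's answer. After complementing both bits if necessary, $p:=\Pr[b=1]$ lies in $[\eps,1/2]$. Put
\[
\alpha=\Pr[\hat b=1\mid b=1]\ge\tfrac23,\qquad
\alpha'=\Pr[\hat b=1\mid b=0]\le\delta,\qquad
r=\Pr[\hat b=1].
\]
Then $\MI(b;\Pi)\ge\MI(b;\hat b)\ge pK$, where $K=\KL(\alpha\|r)$.

Since $\alpha-r=(1-p)(\alpha-\alpha')\ge1/6$, Pinsker's inequality gives $K\ge1/18$. With $\theta=\max\{p,\delta\}$ we have $r\le2\theta$, and so
\[
K\ge\alpha\log(1/r)-1\ge\tfrac23\log(1/\theta)-\tfrac53\ge\tfrac23\log(1/\theta)-30K .
\]
Thus $\log(1/\theta)\le50K$. Using \eqref{eq:h} and $p\le1/2$, we conclude that
\[
h(p)\le3p\log(1/p)\le150\,pK\cdot\frac{\log(1/p)}{\log(1/\theta)}\le\kappa\,pK. \qedhere
\]
\end{proof}

The second lemma describes the distributions that have no balanced question. This is where we need Bob to hold partial assignments.

\begin{lemma}\label{lem:witness}
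Suppose no partial assignment is balanced for $\mu$. Then each $C\in\cC$ satisfies at least one of the following:
\begin{enumerate}[label=(\arabic*)]
\item $\Pr[C\in F(X)]\ge1-\eta$;
\item there is $u_C\in W$ that violates $C$ and has $\Pr[u_C\in X]\ge1-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the at most $q^k$ violating assignments $\rho$ to the variables of $C$. If they all have $p_\mu(\rho)<\eps$, then (1) holds by a union bound. Otherwise one of them has $p_\mu(\rho)>1-\eps$, since it is not balanced.

Pick a variable that $\rho$ leaves unassigned. One of the $q$ extensions $\rho'$ to this variable has $p_\mu(\rho')>(1-\eps)/q\ge\eps$. It is not balanced, so in fact $p_\mu(\rho')>1-\eps$. Repeating this step yields a full assignment $u_C$ as in (2).
\end{proof}

Call a constraint $C$ \emph{undecided} for $\mu$ if $0<\Pr[C\in F(X)]<1$, and let $U(\mu)$ be the set of such constraints. Conditioning can only shrink this set. It is empty exactly when $\mu$ is a point mass. The third lemma halves it while revealing little.

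\begin{lemma}\label{lem:halving}
Suppose $U(\mu)\ne\emptyset$ and no partial assignment is balanced for $\mu$. Then there is a function $T$ on $\cL$ with
\[
\Ent(T(X))\le8d\,h(\eta)\qquad\text{and}\qquad\Ex\,|U(\mu_T)|\le\tfrac12|U(\mu)| .
\]
\end{lemma}

\begin{proof}
Give each $C\in U(\mu)$ a kind, $1$ or $2$, according to an alternative of Lemma~\ref{lem:witness} that it satisfies. Define the test $T_C(A)$ to be the indicator of $C\in F(A)$ for kind $1$, and the indicator of $u_C\in A$ for kind $2$. In both cases $\Pr[T_C(X)=0]\le\eta$.

Let $t=8d$. Draw $C_0,C_1,\dots,C_t$ independently and uniformly from $U(\mu)$, independently of $X$, and put $T=(T_{C_1},\dots,T_{C_t})$. For every outcome of the sample, $\Ent(T(X))\le t\,h(\eta)$. We will show that
\begin{equation}\label{eq:half}
\Pr[C_0\in U(\mu_T)]\le\tfrac12 .
\end{equation}
The left side is the average of $|U(\mu_T)|/|U(\mu)|$ over $X$ and $C_1,\dots,C_t$. So some fixed choice of $C_1,\dots,C_t$ proves the lemma.

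Say that an index $j\in\{0,\dots,t\}$ \emph{passes} if $T_{C_j}(X)=1$, and give it the kind of $C_j$. A passing index $j$ is \emph{essential} in the following two cases.
\begin{itemize}
\item It has kind $1$, and some assignment in $W$ violates $C_j$ but satisfies $C_i$ for every other passing index $i$ of kind $1$.
\item It has kind $2$, and $u_{C_i}$ satisfies $C_j$ for every other passing index $i$ of kind $2$.
\end{itemize}
The constraints at the essential indices of kind $1$ are distinct and form a non-redundant instance. The same holds for kind $2$, with the assignments $u_{C_j}$ as witnesses. So at most $2d$ indices are essential. The indices are exchangeable, so index $0$ is essential with probability at most $2d/(t+1)\le1/4$. It fails to pass with probability at most $\eta\le1/4$.

It remains to check that $C_0\notin U(\mu_T)$ when index $0$ passes and is not essential. Let $A\in\cL$ be any set with $T(A)=T(X)$. If $C_0$ has kind $1$, it is implied by the constraints at the other passing indices of kind $1$. These all lie in $F(A)$, so $C_0\in F(A)$. If $C_0$ has kind $2$, it is violated by $u_{C_i}$ for some passing index $i\ge1$ of kind $2$. This assignment lies in $A$, so $C_0\notin F(A)$. In both cases the conclusion is the same for all such $A$, which proves \eqref{eq:half}.
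\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
We show that every distribution $\mu$ on $\cL$ satisfies
\begin{equation}\label{eq:induction}
\Ent(\mu)\le\kappa J(\mu)+\beta\log(1+|U(\mu)|).
\end{equation}
The theorem follows by taking $\mu$ uniform. We use induction on the size of the support. Point masses are trivial, so assume $U(\mu)\ne\emptyset$.

If some $\rho$ is balanced, let $T=Q_\rho$. It is not constant on the support, so the induction hypothesis applies to each conditional distribution. By \eqref{eq:chain} and Lemma~\ref{lem:balanced},
\begin{align*}
\Ent(\mu)&\le\kappa\,\MI(T(X);\Pi)+\kappa\,\Ex J(\mu_T)+\beta\,\Ex\log(1+|U(\mu_T)|)\\
&\le\kappa J(\mu)+\beta\log(1+|U(\mu)|).
\end{align*}

Otherwise take $T$ from Lemma~\ref{lem:halving}. It is not constant on the support, since it shrinks $U(\mu)$. By concavity and $|U(\mu)|\ge1$,
\[
\Ex\log(1+|U(\mu_T)|)\le\log\bigl(1+\tfrac12|U(\mu)|\bigr)\le\log(1+|U(\mu)|)-\log\tfrac43 .
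\]
Also $\Ex J(\mu_T)\le J(\mu)$ by \eqref{eq:chain}. The induction hypothesis now gives
\[
\Ent(\mu)\le8d\,h(\eta)+\kappa J(\mu)+\beta\log(1+|U(\mu)|)-\beta\log\tfrac43 .
\]
Since $\log(4/3)>0.4$, we have $\beta\log(4/3)\ge8d\,h(\eta)$, and \eqref{eq:induction} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
By Lemma~\ref{lem:pin}, an algorithm with space $s$ and error $\delta$ gives a protocol for $\cS=\cS_{n-q}(\Delta)$. Here $\SE(\cS)\ge\SE_n(\Delta)/(k+1)$ by Lemma~\ref{lem:basic}(ii). Moreover, for a constant $c_1=c_1(\Gamma)$,
\[
\NRD(\cS)\log(N+1)\le c_1\NRD_n(\Delta)\log n=c_1\lambda\,\SE_n(\Delta).
\]
Apply Theorem~\ref{thm:entropy} with $\eps=c_2^2/(q^k(2+\lambda)^2)$, where $c_2=\min\{1,1/(80c_1(k+1))\}$. Then $\eps\le1/(4q^k)$, and \eqref{eq:h} gives $h(q^k\eps)\le2c_2/(2+\lambda)$. Therefore
\[
\beta\log(N+1)\le40c_1c_2\,\SE_n(\Delta)\le\frac{\SE_n(\Delta)}{2(k+1)},
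\]
and so $\kappa s\ge\SE_n(\Delta)/(2(k+1))$. Finally, $\log(1/\eps)=O(\log(2+\lambda))$.
\end{proof}

\subsection{A counterexample with a background relation}

Fix $q$ and $k$. Since $\NRD(\cS)\le\SE(\cS)$, Theorem~\ref{thm:entropy} with $\eps$ a small multiple of $(\log N)^{-2}$ shows that every constraint system needs $\Omega(\SE(\cS)/\log\log N)$ bits at error $1/3$. We now show that this is nearly optimal. The example does not come from a fixed constraint language.

\begin{theorem}\label{thm:counter}
There are constraint systems $\cS$ with $q=3$, $k=1$, and arbitrarily large $N$, for which $\PIN(\cS)$ has a protocol with two-sided error $1/3$ and message length
\[
O\left(\SE(\cS)\cdot\frac{\log\log\log N}{\log\log N}\right).
\]
\end{theorem}

\begin{proof}
Let $M$ be large and $L=\lceil2\log M\rceil+2$. Fix a matrix $\gamma\in\{1,2\}^{M\times M}$ in which no $L$ rows agree on $L$ common columns. A random matrix fails with probability at most $M^{2L}2^{-L(L-1)}<1$, so one exists.

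\paragraph{The system.}
Take the complete $M$-ary tree of depth $M$, whose nodes are strings over $[M]$. We regard each node as lying below itself. Each leaf $\ell$ has a variable $x_\ell\in\{0,1,2\}$ and a constraint $x_\ell=0$, so $N=M^M$. For a node $w$ and a leaf $\ell$ not below $w$, let $\gamma_w(\ell)=\gamma(w_t,\ell_t)$, where $t$ is the first position at which the two strings differ.

Let $w$ be an internal node and $B$ a set of at most $L$ children of $w$. An assignment has \emph{type} $(w,B)$ if it equals $\gamma_w$ on the leaves not below $w$, is nonzero on all leaves below members of $B$, and is zero on the remaining leaves. Let $W$ consist of all assignments that have a type.

Let $\ell\neq\ell'$ be leaves with lowest common ancestor $w$, and let $B$ contain only the child of $w$ above $\ell'$. An assignment of type $(w,B)$ satisfies $x_\ell=0$ and violates $x_{\ell'}=0$. So the single constraints have distinct solution sets, and $\SE(\cS)\ge M\log M$. As $\log\log N=\Theta(\log M)$, it suffices to give a protocol with $O(M\log\log M)$ bits.

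\paragraph{The inputs.}
One bit handles $I=\emptyset$, so view $I$ as a non-empty set of leaves. Let $v$ be the deepest internal node above all of $I$, and let $P$ be the path from the root to $v$. For $w\in P$, let $S_w$ be the set of children of $w$ that have a leaf of $I$ below them. If $w\ne v$, this is just the next node of $P$. An assignment of type $(w,B)$ satisfies $I$ exactly when $w\in P$ and $B\cap S_w=\emptyset$.

On Bob's side, let $B_w$ be the set of children of $w$ below which $\rho$ assigns some nonzero value. Call $w$ \emph{viable} if $\rho$ is consistent with $\gamma_w$. Ancestors of viable nodes are viable. Call an internal node $w$ \emph{open} if it is viable, $|B_w|\le L$, and $\rho$ assigns no zero below a member of $B_w$. The correct answer is ``yes'' exactly when some $w\in P$ is open and has $B_w\cap S_w=\emptyset$.

Bob builds a subtree $\cT$, starting from the root. For an internal node $w\in\cT$, he adds the children in $B_w$ if $|B_w|\le L$, and he adds the viable children of $w$ otherwise. Each node has at most $2L$ children in $\cT$. Indeed, in the second case fix $L$ members of $B_w$. The viable children outside this set index rows of $\gamma$ that agree on the corresponding $L$ columns, so there are fewer than $L$ of them.

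\paragraph{One node determines the answer.}
Let $w^*$ be the deepest node of $P$ that lies in $\cT$. No earlier node $w$ of $P$ yields a ``yes'', because either $|B_w|>L$ or the next node of $P$ is in $B_w$. So if $w^*=v$, the answer is ``yes'' exactly when $v$ is open and $B_v\cap S_v=\emptyset$.

If $w^*\ne v$, we claim that the answer is ``yes'' exactly when $w^*$ is open. Let $c\notin\cT$ be the next node of $P$. If $w^*$ is open, then $c\notin B_{w^*}$, and the answer is ``yes''. If $w^*$ is not open, it suffices to show that $c$ is not viable, for then no later node of $P$ is open. This is immediate if $w^*$ is not viable, and it follows from $c\notin\cT$ if $|B_{w^*}|>L$. In the remaining case $c\notin B_{w^*}$, and $\rho$ assigns a zero below a member of $B_{w^*}$, where $\gamma_c$ is nonzero.

\paragraph{The protocol.}
The public coins specify a uniformly random function $g$ from nodes to $[20L]$. Alice sends the depth of $v$, the set $S_v$ as a subset of $[M]$, and the values of $g$ along $P$. This takes $O(M\log L)=O(M\log\log M)$ bits. A node of $\cT$ no deeper than $v$ \emph{matches} if the values of $g$ on its path from the root agree, depth by depth, with those sent. Bob picks a deepest matching node and answers as if it were $w^*$.

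The node $w^*$ matches. If Bob picks a different node, then either a child of $w^*$ matches, or another node at the depth of $w^*$ does. A matching child of $w^*$ is off $P$, so the first event has probability at most $2L/(20L)=1/10$. At the depth of $w^*$, at most $(2L)^j$ nodes of $\cT$ have exactly $j$ nodes off $P$ on their path from the root. Each of them matches with probability $(20L)^{-j}$. The total error is at most $1/10+\sum_{j\ge1}10^{-j}<1/3$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The solution entropy of the core determines the single-pass complexity of satisfiability up to a constant factor, for deterministic algorithms, for one-sided error, and for two-sided error $1/\log n$. At two-sided error $1/3$ it does so up to a factor $O(\log\log n)$. Three questions remain.

First, is the complexity $\Theta(\SE_n)$ at two-sided error $1/3$ for every fixed language? By Theorem~\ref{thm:counter}, a proof must use a property of CSPs that general constraint systems lack, such as invariance under permuting the variables.

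Second, does every core have either $\SE_n=\Theta(\NRD_n)$ or $\SE_n=\Theta(\NRD_n\log n)$? This holds for all the languages in Corollary~\ref{cor:explicit}. By Theorem~\ref{thm:main}, a positive answer would settle the first question.

Third, can the updates of the optimal algorithm always be computed in $O(\SE_n)$ bits of workspace? This asks for an encoding of solution sets that is both short and decodable in small space.

\end{document}
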